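\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathsf{Y}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{The spectral gain of the label-switching sandwich algorithm\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sandwich algorithm is never slower in operator norm than the data augmentation (DA) algorithm on which it is built, but the general theory does not give the size of the gain. We determine the gain from label switching in high dimensions. Suppose first that the posterior has the strict saddle property and that the sample size exceeds a constant multiple of the dimension. We show that the DA operator has one eigenvalue exponentially close to one for each local mode, that the sandwich operator has one for each orbit of modes, and that all other eigenvalues are bounded away from one. We then treat the normal mixture with means $\pm\theta$, given $n$ observations in $\R^d$, in the weak-signal limit $|\theta|\to0$, $d/(n|\theta|^4)\to\kappa$. If $\kappa>1$ and the prior is matched to $|\theta|$, label switching doubles the spectral gap. If $\kappa<1$, the DA gap is exponentially small, while the sandwich gap is asymptotic to $|\theta|^2(1-\sqrt\kappa)^2$. Consequently, when $d/n$ is small, the Gibbs sampler with random relabelling converges to the exact posterior in polynomial time from every starting point, down to the threshold at which the clusters can be detected.
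\end{abstract}

\section{Introduction}

Let $f_X$ be an intractable posterior density on $\R^d$, and let $f(x,y)$ be a joint density with $x$-marginal $f_X$ whose two conditionals are easy to simulate. The data augmentation (DA) algorithm [Tanner and Wong (1987)] draws $y$ given $x$, and then a new $x$ given $y$. The sandwich algorithm [Liu and Wu (1999), Meng and van Dyk (1999), Hobert and Marchev (2008)] places a cheap move on $y$, usually built from a group action, between the two draws. Write $K$ and $K^*$ for the two Markov operators. Khare and Hobert (2011) proved that if $K$ is trace class, then each eigenvalue of $K^*$ is at most the corresponding eigenvalue of $K$, and that a nontrivial group move lowers at least one of them. Their theorems leave open how large the gain is, and whether the sandwich chain is fast.

These questions are most pressing for mixture models. There $y$ is the vector of component labels, and the DA algorithm is the Gibbs sampler of Diebolt and Robert (1994). It moves between the symmetric modes of the posterior with great difficulty [Celeux, Hurn and Robert (2000)]. Fr\"uhwirth-Schnatter (2001) proposed permuting the labels at random in every iteration, and Geweke (2007) argued that nothing more is needed. Hobert, Roy and Robert (2011) recognized this scheme as a sandwich algorithm, and found large gains in small examples. Their eigenvalue comparison is the one that Khare and Hobert generalized.

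Little has been proved about the speed of either chain. Tosh and Dasgupta (2014) constructed data on which a Gibbs sampler for a normal mixture is exponentially slow, even modulo labels. For the mixture with means $\pm\theta$, Mou et al.\ (2019) proved polynomial mixing of a reflected random walk, but for a tempered posterior. Koehler, Lee and Risteski (2022) sample mixture posteriors by a different algorithm, provided that the associated Ising model has few large eigenvalues. The EM algorithm for this mixture is much better understood [Xu, Hsu and Maleki (2016), Daskalakis, Tzamos and Zampetakis (2017), Wu and Zhou (2021)]. Recent dimension-free bounds for DA algorithms, such as those of Ascolani and Zanella (2026), rest on log-concavity, which fails here.

We prove two main results. The first (Theorem~\ref{thm:general}) concerns a posterior that is invariant under a finite group and whose stationary points, other than its modes, are strict saddles. It shows that the sandwich step removes exactly those slow eigenvalues that are caused by the symmetry. Its constants are explicit, and it asks only that the sample size be a sufficiently large multiple of $d$. Poincar\'e inequalities for such landscapes were obtained by Menz and Schlichting (2014) in fixed dimension, and by Li and Erdogdu (2023) at an inverse temperature polynomial in the dimension. The linear dependence here comes from using a single escape direction at a time, under a Gaussian localization of the kind introduced by Eldan (2013).

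The second (Theorem~\ref{thm:mix}) gives exact rates for the mixture with means $\pm\theta$. Put $s=|\theta|$ and $N=ns^4$, and let $s\to0$, $N\to\infty$ and $d/N\to\kappa$. Under the prior $\mathrm N(0,s^2I/d)$, the spectral gaps behave as follows:
\[
\begin{array}{c|cc}
 & \text{DA} & \text{sandwich}\\ \hline
\kappa>1 & \sim s^2(\sqrt\kappa-1)^2 & \sim 2s^2(\sqrt\kappa-1)^2\\
\kappa<1 & \le e^{-cN} & \sim s^2(1-\sqrt\kappa)^2
\end{array}
\]
The second row also holds for every more diffuse centred isotropic normal prior, and for the flat prior. The boundary $N=d$ is the information-theoretic threshold for detecting two clusters [see Banks et al.\ (2018) for the proportional limit]. So the gain changes from a factor of two to an exponential factor at the point where there is something to find. That a sign flip can remove an exponential bottleneck is familiar from the Curie--Weiss model [Levin, Luczak and Peres (2010)], and Gheissari, Grant and Yu (2026) study a related effect for Langevin dynamics in spiked matrix models at large signal strength. To our knowledge, neither the rates above nor a polynomial bound for this Gibbs sampler in growing dimension was known.

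Section~\ref{sec:review} collects notation and three standard inequalities. The general comparison is in Section~\ref{sec:general}. The mixture is introduced in Section~\ref{sec:mix}, and the exact rates are derived in Section~\ref{sec:weak}. Three lemmas are proved in the appendices.

\section{Brief review of Markov operators and Poincar\'e inequalities}\label{sec:review}

Let $y$ range over a finite set $\Y$, and let $f(\cdot,y)$ be positive and twice continuously differentiable. Write $f_X\propto e^{-V}$. Define $(P_Xh)(x)=E[h(Y)\mid X=x]$ and $(P_Y\phi)(y)=E[\phi(X)\mid Y=y]$, so that $K=P_XP_Y$.

Let a finite group $G$ act on $\Y$, and on $\R^d$ by orthogonal maps, with $f(gx,gy)=f(x,y)$. The sandwich step replaces $y$ by $gy$, with $g$ uniform on $G$. This is the Haar move of Hobert and Marchev (2008). If $R$ is its operator, then $K^*=P_XRP_Y$.

Both operators are positive and of finite rank, hence trace class. List their eigenvalues on $L^2(f_X)$ as $1=\lambda_0>\lambda_1\ge\cdots$ and $1=\lambda_0^*>\lambda_1^*\ge\cdots$. Their norms on the functions of mean zero are $\|K\|=\lambda_1$ and $\|K^*\|=\lambda_1^*$.

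Test functions $\phi$ are locally Lipschitz, with $\phi$ and $\nabla\phi$ square integrable. Put
\[
\mu_j=\inf_{\dim\mathcal W=j+1}\ \sup_{0\ne\phi\in\mathcal W}\frac{E|\nabla\phi|^2}{E\phi^2},
\]
where the expectations are under $f_X$. Define $\mu_j^*$ in the same way, using only $G$-invariant functions. Thus $\mu_0=0$, and $1/\mu_1$ is the Poincar\'e constant.

We use three facts about a probability density proportional to $e^{-W}$. First, suppose that $W-\mu|x|^2/2$ is convex on a convex support. Then
\begin{equation}\label{eq:BL}
\mu\Var\phi\le E|\nabla\phi|^2
\end{equation}
[Brascamp and Lieb (1976)]. If the density and $\phi$ are even, $\mu$ may be replaced by $2\mu$ [Cordero-Erausquin, Fradelizi and Maurey (2004)]. Moreover, a $1$-Lipschitz function exceeds its mean by $r$ with probability at most $e^{-\mu r^2/2}$ [Ledoux (2001)].

Second, if $W$ is $C^2$, $U$ is a $C^1$ vector field and $\phi$ has compact support, then Hardy's inequality
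\begin{equation}\label{eq:hardy}
E|\nabla\phi|^2\ge E\big[\phi^2\,(U\cdot\nabla W-\dv U-|U|^2)\big]
\end{equation}
follows from $E|\nabla\phi-\phi U|^2\ge0$ and an integration by parts. The bounds that we deduce from it extend to all test functions by truncation.

Third, if $\sum_j\chi_j^2=1$, then expanding the squares gives the IMS formula [Simon (1983)]
\begin{equation}\label{eq:ims}
E|\nabla\phi|^2=\sum_jE|\nabla(\chi_j\phi)|^2-E\Big[\phi^2\sum_j|\nabla\chi_j|^2\Big].
\end{equation}

\section{Spectral comparison of the DA and sandwich algorithms}\label{sec:general}

Assume that the complete information and the missing information satisfy
\begin{equation}\label{eq:info}
\ell I\preceq-\nabla_x^2\log f(x,y)\preceq LI,\qquad
\Var\{\nabla_x\log f(x,Y)\mid X=x\}\preceq LI
\end{equation}
for all $x$ and $y$, where $0<\ell\le L$. The matrix $\nabla^2V(x)$ is the conditional mean of the first matrix minus the second, so $\|\nabla^2V\|\le L$. The next result is proved in Appendix~\ref{app:transfer}. It is in the spirit of the comparison between the proximal sampler and Langevin dynamics in Chen et al.\ (2022).

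\begin{lemma}\label{lem:transfer}
The operator $K^*$ equals $K$ on the $G$-invariant functions and vanishes on their orthogonal complement. Under \eqref{eq:info}, for every $j$,
\[
\frac{\mu_j}{\mu_j+L}\le1-\lambda_j\le\frac{\mu_j}{\ell},\qquad
\frac{\mu_j^*}{\mu_j^*+L}\le1-\lambda_j^*\le\frac{\mu_j^*}{\ell}.
\]
\end{lemma}

We now describe the landscape. Fix $0<\gamma\le L$, $\delta>0$ and $r\ge3\delta$. Let $\{x_1,\dots,x_m\}$ be a $G$-invariant set of stationary points of $V$, consisting of $m^*$ orbits. Suppose that the balls $D_j=B(x_j,r)$ are disjoint, let $D$ be their union, and assume:
\begin{itemize}
\item[(L1)] $\nabla^2V\succeq\gamma I$ on $D$.
\item[(L2)] For each ball $B$ of radius $\delta$ that is not contained in $D$, there is a unit vector $v$ such that either $\partial_vV\ge\gamma\delta$ throughout $B$, or $\partial_v^2V\le-\gamma$ throughout $B$.
\end{itemize}

\begin{theorem}\label{thm:general}
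Assume \eqref{eq:info}, (L1), (L2) and $\gamma^2\delta^2\ge16Ld$. Then:
\begin{enumerate}
\item[(1)] $1-\lambda_m$ and $1-\lambda^*_{m^*}$ are at least $\gamma/(11L)$.
\item[(2)] $1-\lambda_{m-1}$ and $1-\lambda^*_{m^*-1}$ are at most $(\gamma/\ell)\,e^{-\gamma\delta^2/2}$.
\end{enumerate}
In particular, if $m\ge2$ and $G$ permutes the modes transitively, then
\[
1-\|K\|\le(\gamma/\ell)\,e^{-\gamma\delta^2/2}\qquad\text{and}\qquad 1-\|K^*\|\ge\gamma/(11L).
\]
\end{theorem}

\begin{remark}\label{rem:saddle}
The hypotheses follow from the strict saddle property of Ge et al.\ (2015). Let $V=nF$ and $L=nL_0$, and let $\nabla^2F$ be $L_1$-Lipschitz. Suppose that $\nabla^2F\succeq\beta I$ on $D$, and that at every point farther than $r/2$ from all the $x_j$, either $|\nabla F|\ge\alpha$ or $\nabla^2F$ has an eigenvalue below $-2\beta$. Then (L1) and (L2) hold with $\gamma=n\beta$ and $\delta=\min\{r/3,\beta/L_1,\alpha/(L_0+\beta)\}$. The last hypothesis of the theorem becomes $n\ge16L_0d/(\beta\delta)^2$.
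\end{remark}

\begin{remark}
Part (2) does not use (L2). So label switching leaves the chain exponentially slow as soon as there are two inequivalent modes satisfying (L1). Spurious modes do occur for normal mixtures with three or more components [Jin et al.\ (2016)].
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $\sigma^2=\gamma\delta^2/(8Ld)$, so that $\sigma^{-2}\le\gamma/2$. Let $\mathcal A$ be the set of centres $x'$ for which $B(x',\delta)\not\subset D$. Fix $x'\in\mathcal A$, and let $v$ be given by (L2). Apply \eqref{eq:hardy} with
\[
W(x)=V(x)+\frac{|x-x'|^2}{2\sigma^2},\qquad U=\tfrac12(\partial_vW)v.
\]
The weight on the right of \eqref{eq:hardy} is $\omega=\frac14(\partial_vW)^2-\frac12\partial_v^2W$. Everywhere, $\omega\ge-(L+\gamma/2)/2\ge-3L/4$. On $B(x',\delta)$ we claim that $\omega\ge\gamma/4$. In the first alternative of (L2), $\partial_vW\ge\gamma\delta/2$, so $\omega\ge\gamma^2\delta^2/16-3L/4\ge L/4$. In the second, $\partial_v^2W\le-\gamma/2$. This proves the claim.

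Let $\varphi_\sigma$ be the $\mathrm N(0,\sigma^2I)$ density. We have shown that
\[
\int|\nabla\phi|^2\varphi_\sigma(x-x')f_X(x)\,dx\ge\int\phi^2\Big\{\frac\gamma4\,1_{|x-x'|<\delta}-\frac{3L}4\,1_{|x-x'|\ge\delta}\Big\}\varphi_\sigma(x-x')f_X(x)\,dx .
\]
Integrate this over $x'\in\mathcal A$. For fixed $x$, Markov's inequality shows that $\varphi_\sigma(x-\cdot)$ gives mass at most $d\sigma^2/\delta^2=\gamma/(8L)\le1/8$ to $\{|x-x'|\ge\delta\}$. If $x\notin D$, every $x'$ within $\delta$ of $x$ belongs to $\mathcal A$. So the resulting weight on $\phi^2(x)$ is at least $7\gamma/32-3\gamma/32=\gamma/8$ off $D$, and at least $-\gamma/8$ on $D$. Hence
\[
E|\nabla\phi|^2\ge\frac\gamma8E\phi^2-\frac\gamma4E[\phi^21_D].
\]
If $\phi$ has mean zero on each $D_j$, then (L1) and \eqref{eq:BL} give $\gamma E[\phi^21_D]\le E|\nabla\phi|^2$. Therefore $E|\nabla\phi|^2\ge(\gamma/10)E\phi^2$. Having mean zero on each $D_j$ amounts to $m$ linear constraints, and to $m^*$ constraints for invariant functions. Thus $\mu_m$ and $\mu^*_{m^*}$ are at least $\gamma/10$, and Lemma~\ref{lem:transfer} gives (1).

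For (2), let $X$ have the density $f_X$ restricted to $D_j$. The divergence theorem, applied to $(x-x_j)e^{-V}$, gives
\[
\gamma E|X-x_j|^2\le E[(X-x_j)\cdot\nabla V(X)]\le d .
\]
Since $\gamma\delta^2\ge16d$, it follows that $E|X-x_j|\le\delta/4$. By concentration, $P(|X-x_j|\ge2\delta)\le e^{-\gamma\delta^2/2}$. So the function $\phi_j(x)=\min\{1,(3-|x-x_j|/\delta)_+\}$ satisfies
\[
E|\nabla\phi_j|^2\le2\delta^{-2}e^{-\gamma\delta^2/2}E\phi_j^2\le\gamma e^{-\gamma\delta^2/2}E\phi_j^2 .
\]
The $\phi_j$ have disjoint supports, so the same bound holds on their span. That span has dimension $m$ and contains an $m^*$-dimensional space of invariant functions. Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\section{A DA algorithm for a two-component normal mixture}\label{sec:mix}

Let $Z_1,\dots,Z_n$ be i.i.d.\ from $\frac12\mathrm N(\theta,I)+\frac12\mathrm N(-\theta,I)$ on $\R^d$. Give the unknown mean $x$ the prior $\mathrm N(0,\tau^{-1}I)$, where $\tau=0$ stands for the flat prior. With labels $y\in\{-1,1\}^n$,
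\[
f(x,y)\propto\exp\Big\{-\frac{n+\tau}2|x|^2+\sum_{i=1}^ny_iZ_i^Tx\Big\},\qquad
V(x)=\frac{n+\tau}2|x|^2-\sum_{i=1}^n\log\cosh(Z_i^Tx).
\]
Given $x$, the labels are independent, and $y_i$ has mean $\tanh(Z_i^Tx)$. Given $y$, the vector $x$ is normal with mean $\sum_iy_iZ_i/(n+\tau)$ and covariance $I/(n+\tau)$. The group is $G=\{\pm1\}$, and the sandwich step flips all the labels with probability $1/2$. An iteration costs $O(nd)$ operations.

Let $\hat\Sigma=n^{-1}\sum_iZ_iZ_i^T$. Condition \eqref{eq:info} holds with
\begin{equation}\label{eq:lL}
\ell=n+\tau,\qquad L=\max\{n+\tau,\ n\|\hat\Sigma\|\}.
\end{equation}
Recall that $s=|\theta|$ and $N=ns^4$. The prior matched to the true signal strength has $\tau=d/s^2$, which corresponds to $t=\kappa$ below.

\begin{theorem}\label{thm:mix}
Consider a sequence of problems with $d\ge2$ in which
\[
N\to\infty,\qquad d/N\to\kappa\in[0,\infty),\qquad \tau/(ns^2)\to t\in[0,\kappa].
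\]
In each case below there is a $c>0$ such that the inequalities hold with probability tending to one. The limits hold in probability.
\begin{enumerate}
\item[(1)] If $s$ has a finite positive limit and $\kappa=0$, then $1-\|K\|\le e^{-cn}$ and $1-\|K^*\|\ge c$.
\item[(2)] If $s\to0$ and $\kappa<1$, then
\[
1-\|K\|\le e^{-cN},\qquad\frac{1-\|K^*\|}{s^2}\to(1-\sqrt\kappa)^2 .
\]
\item[(3)] If $s\to0$ and $t=\kappa>1$, then
\[
\frac{1-\|K\|}{s^2}\to(\sqrt\kappa-1)^2,\qquad\frac{1-\|K^*\|}{s^2}\to2(\sqrt\kappa-1)^2 .
\]
\end{enumerate}
\end{theorem}

The theorem implies a finite-sample statement, which includes $d$ proportional to $n$.

\begin{corollary}\label{cor}
For each $\varepsilon\in(0,1)$ there is a constant $C$ with the following property. Suppose that $d\ge2$, $n\ge Cd$, $s\le1/\varepsilon$, $0\le\tau\le d/s^2$ and $ns^4\ge\max\{C,(1+\varepsilon)d\}$. Then, with probability at least $1-\varepsilon$,
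\[
1-\|K\|\le e^{-ns^4/C},\qquad 1-\|K^*\|\ge s^2/C,
\]
and from every starting point the sandwich chain is within $\exp(Cn-js^2/C)$ of the posterior in total variation after $j+1$ iterations.
\end{corollary}

\begin{proof}
Suppose that for no $C$ the two gap bounds and the bound $\|\hat\Sigma\|\le C$ hold together with the stated probability. Take counterexamples with $C\to\infty$, and pass to a subsequence along which $s$, $d/N$ and $\tau/(ns^2)$ converge. Then $\|\hat\Sigma\|$ is bounded in probability, and part (1) or (2) of Theorem~\ref{thm:mix} gives a contradiction.

Next, $f_Y(y)\propto\exp\{|\sum_iy_iZ_i|^2/(2n+2\tau)\}$, and the exponent lies in $[0,n\|\hat\Sigma\|/2]$. So $\min_yf_Y(y)\ge e^{-Cn}$, after $C$ is enlarged. Since $f_{X|Y}/f_X=f_{Y|X}/f_Y$, the law of the chain after one iteration has density at most $e^{Cn}$ relative to $f_X$. Each further iteration contracts the $L^2$ distance by $\|K^*\|$.
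\end{proof}

\begin{remark}
By Lemma~\ref{lem:transfer}, the rates for $K^*$ also govern the plain DA chain on quantities that do not depend on the labelling. For this model, that supports the position of Geweke (2007).
\end{remark}

\begin{remark}
We do not treat $\kappa=1$, or the neighbourhood of the threshold when $d/n$ is not small. The mixing time $O(n/s^2)$ in Corollary~\ref{cor} is probably not sharp.
\end{remark}

The proof of Theorem~\ref{thm:mix} needs two facts about the data. Changing the sign of a $Z_i$ does not change $V$, $\hat\Sigma$ or the two operators, so from now on we take $Z_i\sim\mathrm N(\theta,I)$. Define
\[
H(u)=\frac1{ns^2}\sum_{i=1}^n\tanh^2(sZ_i^Tu)\,Z_iZ_i^T,\qquad S=\frac{\hat\Sigma-I}{s^2},
\]
and let $a_1\ge a_2\ge\cdots\ge a_d$ be the eigenvalues of $S$. Then
\begin{equation}\label{eq:hess}
\nabla^2V(su)=\tau I+ns^2\{H(u)-S\},\qquad\nabla V(0)=0 .
\end{equation}
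In all three parts of the theorem, $s$ is bounded and $d/(ns^2)\to0$.

\begin{lemma}\label{lem:unif}
If $s$ is bounded and $d/(ns^2)\to0$, then $\sup_{|u|\le\rho}\|H(u)-EH(u)\|\to0$ in probability for each fixed $\rho$.
\end{lemma}

\begin{lemma}\label{lem:rmt}
Let $s\to0$, $N\to\infty$, $d\ge2$ and $d/N\to\kappa\ne1$. Then, in probability, $a_2\to2\sqrt\kappa$ and $a_d\ge-2\sqrt\kappa-o(1)$. Also $a_1\to1+\kappa$ if $\kappa<1$, and $a_1\to2\sqrt\kappa$ if $\kappa>1$. For every $z>2\sqrt\kappa$,
\[
\frac1N\sum_{i\ge2}\frac1{z-a_i}\to T(z):=\frac{z-\sqrt{z^2-4\kappa}}2 .
\]
\end{lemma}

These are proved in Appendices~\ref{app:unif} and~\ref{app:rmt}. The second is a form of the transition of Baik, Ben Arous and P\'ech\'e (2005).

\begin{proof}[Proof of Theorem~\ref{thm:mix}, part (1)]
Let $F(x)=|x|^2/2-E\log\cosh(Z_1^Tx)$ and $v=\theta/s$. The stationary points of $F$ are known [Xu, Hsu and Maleki (2016)], and we recall the short argument. By Stein's identity,
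\[
\nabla F(x)=x\,E\tanh^2(Z_1^Tx)-\theta\,E\tanh(Z_1^Tx),
\]
so they lie on the line through $v$. The function $\xi\mapsto\partial_vF(\xi v)$ is odd, and strictly convex on $(0,\infty)$. It vanishes at $s$, because $\theta$ maximizes the expected log-likelihood. So the stationary points are $0$ and $\pm\theta$, and $\partial_v^2F(\theta)>0$. The matrix $\nabla^2F(\theta)$ acts on $v^\perp$ as the positive scalar $E\tanh^2(Z_1^T\theta)$. Finally, $\partial_v^2F(0)=-s^2$.

The third derivative of $F$ is bounded uniformly in $d$. The norm $|\nabla F(x)|$ is a continuous function of $s$, $v^Tx$ and $|x|$ that does not involve $d$. Since $d/n\to0$, we have $\|\hat\Sigma-E\hat\Sigma\|\to0$ (see Appendix~\ref{app:rmt}). By \eqref{eq:hess} and Lemma~\ref{lem:unif}, the first two derivatives of $V/n-F$ tend to zero uniformly on bounded sets. Also $|\nabla V(x)|/n\ge|x|-\|\hat\Sigma\|^{1/2}$ for all $x$.

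Hence there are constants $\alpha,\beta,L_0>0$ and $0<r<s/4$ such that, with probability tending to one:
\begin{itemize}
\item $L\le nL_0$;
\item $\nabla^2V\succeq n\beta I$ on $B(\pm\theta,2r)$, and $\partial_v^2V\le-n\beta$ on $B(0,2r)$;
\item $|\nabla V|\ge n\alpha$ outside the balls of radius $r/2$ about $0$ and $\pm\theta$;
\item $V$ has stationary points $\pm x_1$ with $|x_1-\theta|<r/4$.
\end{itemize}
Take $\gamma=n\beta$ and $\delta=\min\{r/4,\alpha/(L_0+\beta)\}$. A ball of radius $\delta$ centred within $r/2$ of $\pm\theta$ lies in $D$. One centred within $r/2$ of $0$ satisfies the second alternative of (L2), and any other satisfies the first. So Theorem~\ref{thm:general} applies with $m=2$ and $m^*=1$.
\end{proof}

\section{The weak-signal regime}\label{sec:weak}

We now prove parts (2) and (3). Theorem~\ref{thm:general} is not available here. When $\kappa>0$, the depth $N$ of the landscape is comparable to $d$, so entropy competes with the likelihood. Our proof balances the two through the function $T$.

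By passing to subsequences, we may assume that the limits in Lemmas~\ref{lem:unif} and~\ref{lem:rmt} hold almost surely. We then fix the data. Expectations and probabilities in this section refer to the posterior. We work in the coordinate $u=x/s$, and write $V$, $\mu_1$ and $\mu_1^*$ for the corresponding objects in that coordinate. Put
\[
a=1+\kappa,\qquad b=a-2\sqrt\kappa=(1-\sqrt\kappa)^2,\qquad z=z(u)=|u|^2+t,
\]
and note that $T(a)=\min\{1,\kappa\}$. We will prove that
\begin{equation}\label{eq:goal}
\begin{aligned}
&\mu_1\le e^{-cN}\ \text{ and }\ \mu_1^*/N\to b&&\text{if }\kappa<1,\\
&\mu_1/N\to b\ \text{ and }\ \mu_1^*/N\to2b&&\text{if }t=\kappa>1.
\end{aligned}
\end{equation}
This is enough. Returning to $x$ divides these quantities by $s^2$, and \eqref{eq:lL} gives $\ell\sim L\sim n$. So Lemma~\ref{lem:transfer} turns \eqref{eq:goal} into the theorem.

\subsection{The shape of the posterior}

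Fix $\rho$ with $(\rho-1)^2>2\kappa+2$, and call $\{|u|<\rho\}$ \emph{the ball}. As $s\to0$, the expectation of $H(u)$ over the data differs from $|u|^2I+2uu^T$ by $o(1)$ in norm, uniformly on the ball. This is the Hessian of $|u|^4/4$. By \eqref{eq:hess} and Lemma~\ref{lem:unif}, on the ball,
\begin{equation}\label{eq:quartic}
V(u)/N=\tfrac14|u|^4+\tfrac12u^T(tI-S)u+\mathcal R(u),
\end{equation}
where $\mathcal R$, $|\nabla\mathcal R|$ and $\|\nabla^2\mathcal R\|$ are uniformly $o(1)$. In particular,
\begin{equation}\label{eq:derivs}
\nabla V/N=(zI-S)u+o(1),\qquad\nabla^2V/N=zI-S+2uu^T+o(1).
\end{equation}

For $k\ge1$ we have $H(u)\preceq H(ku)\preceq k^2H(u)$. The upper bound gives $\|\nabla^2V\|\le CN(1+|u|^2)$ on all of $\R^d$. The lower bound shows that $u\cdot\nabla V/|u|^2$ increases along rays. Since $\|S\|\le1+\kappa+o(1)$, our choice of $\rho$ gives
\begin{equation}\label{eq:radial}
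u\cdot\nabla V\ge d+N|u|^2\qquad\text{for }|u|\ge\rho-1 .
\end{equation}
In polar coordinates, the logarithm of the density therefore falls at rate at least $N$ beyond the radius $\rho-1$. Hence
\begin{equation}\label{eq:tail}
P(|u|>\rho-1+j)\le e^{-Nj},\qquad j\ge0 .
\end{equation}

Let $v$ and $e$ be orthonormal eigenvectors of $S$ for $a_1$ and $a_2$. If $\kappa<1$, write $u=\xi v+w$ with $w\perp v$. If $\kappa>1$, put $w=u$; there is then no coordinate $\xi$. Completing the square in \eqref{eq:quartic} gives, on the ball,
\[
V/N=\tfrac14(z-a)^2+\tfrac12w^T(aI-S)w+\text{constant}+o(1).
\]
Let $\Gamma$ be the centred normal law for $w$ with covariance $\{N(aI-S)\}^{-1}$. This covariance has norm $O(1/N)$, and its trace tends to $T(a)$. So for each $\eta>0$, both $\big||w|^2-T(a)\big|$ and $|e^Tw|$ are at most $\eta$ outside a set of $\Gamma$-measure $e^{-cN}$.

Up to normalization and factors $e^{o(N)}$, the posterior on the ball is $e^{-N(z-a)^2/4}\,\Gamma(dw)\,d\xi$. This measure has total mass $e^{o(N)}$, because $z=a$ is compatible with $|w|^2=T(a)$. Indeed, if $\kappa<1$ we may take $\xi^2=1-t>0$, and if $t=\kappa>1$ then $T(a)+t=a$. Together with \eqref{eq:tail}, this shows that for each $\eta>0$, outside a set of posterior probability $e^{-cN}$,
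\begin{equation}\label{eq:typical}
|z-a|\le\eta,\qquad|e^Tu|\le\eta,\qquad\text{and, if }\kappa<1,\quad|\xi^2-(1-t)|\le2\eta .
\end{equation}

\subsection{Upper bounds}

Put $\zeta=N^{-1/2}\partial_eV$ and $q=N^{-1}(\nabla^2V)e$, so that $\nabla\zeta=\sqrt N\,q$. By \eqref{eq:derivs} and \eqref{eq:typical}, $|q-be|\to0$ in probability. By \eqref{eq:tail} and the growth bound on $\nabla^2V$, this convergence holds in every $L^p$ with $p<\infty$. Integration by parts gives
\[
E\zeta^2=E[e^Tq],\qquad E\zeta^4=3E[\zeta^2e^Tq].
\]
By the Cauchy--Schwarz inequality, $E\zeta^4$ is bounded. It follows that $E\zeta^2\to b$ and $E\zeta^4\to3b^2$.

The function $\zeta$ is odd, and $\zeta^2$ is even. They give
\[
\frac{\mu_1}N\le\frac{E|q|^2}{E\zeta^2}\to b,\qquad
\frac{\mu_1^*}N\le\frac{4E[\zeta^2|q|^2]}{\Var\zeta^2}\to2b .
\]
These are the upper bounds for $\kappa>1$.

If $\kappa<1$, let $\psi(\xi)$ be a fixed odd Lipschitz function that equals $\operatorname{sign}(\xi)$ when $\xi^2\ge(1-t)/2$. By \eqref{eq:typical}, the test function $\psi$ gives $\mu_1\le e^{-cN}$. The function $\psi\zeta$ is even. It has mean zero, because $\partial_e\psi=0$. Moreover, $E(\psi\zeta)^2\to b$ and $E|\nabla(\psi\zeta)|^2/N\to b^2$. Hence $\mu_1^*/N\le b+o(1)$.

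\subsection{Lower bounds}

We will cover $\R^d$ by a few open sets and apply \eqref{eq:ims}. Say that a set has \emph{rate} $\nu$ if
\begin{equation}\label{eq:rate}
E|\nabla\phi|^2\ge N(\nu-o(1))E\phi^2
\end{equation}
uniformly over the test functions that vanish outside it. Call the set \emph{fast} if it has every finite rate. Suppose that a field $U$ satisfies $|U|=O(1)$ and $U\cdot\nabla V-\dv U\ge cN$ on a set. Then that set is fast, as we see by applying \eqref{eq:hardy} to large constant multiples of $U$. The set $\{|u|>\rho-1\}$ is also fast, by \eqref{eq:radial} and \eqref{eq:hardy} with large constant multiples of $U=u$.

The set that carries the posterior mass needs a different argument, because it is not convex. Let $u$ and $u'$ be in the ball, and put $\Delta=u'-u$ and $\bar u=(u+u')/2$. A direct calculation from \eqref{eq:quartic} gives
\[
V(u')-V(u)-\nabla V(u)\cdot\Delta=\frac N2\Big[\Delta^T\{z(u)I-S+2\bar u\bar u^T\}\Delta+o(1)|\Delta|^2\Big].
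\]
Let $\mathcal T$ be a subset of the ball such that
\begin{equation}\label{eq:core}
z(u)I-S+2\bar u\bar u^T\succeq(\nu-o(1))I\qquad\text{for all }u,u'\in\mathcal T,
\end{equation}
where $\nu>0$. For a suitable $\mu=N(\nu-o(1))$, the function
\[
\tilde V(u')=\sup_{u\in\mathcal T}\Big\{V(u)+\nabla V(u)\cdot(u'-u)+\frac\mu2|u'-u|^2\Big\}
\]
equals $V$ on $\mathcal T$, and $\tilde V-\mu|\cdot|^2/2$ is convex on $\R^d$. Apply \eqref{eq:BL} to $e^{-\tilde V}$. It shows that \eqref{eq:rate} holds for every $\phi$ that vanishes outside $\mathcal T$ \emph{and has mean zero}. If $\mathcal T=-\mathcal T$ and $\phi$ is even, it holds with $2\nu$ in place of $\nu$.

\medskip\noindent\emph{Case I: $t=\kappa>1$.} Fix $2\sqrt\kappa<z_0<z_1<a$, and consider
\[
\mathcal U_0=\{z>z_0,\ |u|<\rho\},\qquad\mathcal U_1=\{z<z_1\},\qquad\mathcal U_2=\{|u|>\rho-1\}.
\]
The set $\mathcal U_0$ satisfies \eqref{eq:core} with $\nu=z_0-2\sqrt\kappa$, and $\mathcal U_2$ is fast. On $\mathcal U_1$ take $U=-(z_1I-S)^{-1}u$. By \eqref{eq:derivs} and Lemma~\ref{lem:rmt},
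\[
(U\cdot\nabla V-\dv U)/N\ge-|u|^2+T(z_1)-o(1)\ge T(z_1)-(z_1-\kappa)-o(1).
\]
Since $T(z_1)>T(a)=1>z_1-\kappa$, the set $\mathcal U_1$ is fast.

Choose even functions $\chi_j\ge0$ that vanish outside $\mathcal U_j$, have bounded Lipschitz constants, and satisfy $\sum_j\chi_j^2=1$. Given a test function $\phi$, subtract a constant so that $E[\chi_0\phi]=0$. The last term of \eqref{eq:ims} is $O(1)E\phi^2$, so
\[
E|\nabla\phi|^2\ge N(\nu-o(1))E\phi^2\ge N(\nu-o(1))\Var\phi .
\]
If $\phi$ is even, the same holds with $2\nu$. Letting $z_0\uparrow a$ completes the second line of \eqref{eq:goal}.

\medskip\noindent\emph{Case II: $\kappa<1$.} Fix $\nu\in(0,b)$, and put $z_0=a-\nu>2\sqrt\kappa$. For large $n$, the matrix $z_0I-S$ is positive definite on $v^\perp$, with a bounded inverse there. Define
\[
Q(w)=w^T(z_0I-S)^{-1}w,\qquad p(u)=|w|^2+(z-z_0)Q(w).
\]
We will use the fact that
\begin{equation}\label{eq:margin}
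\Theta:=z_0-t-T(z_0)>\sqrt\kappa-t\ge0 .
\end{equation}
For a small $\eta>0$, consider the following sets, the first four of which are to be intersected with the ball:
\begin{align*}
\mathcal U_0&=\{p<T(z_0)+2\eta,\ \ |(z-a)\xi|<2\eta,\ \ z+2\xi^2>z_0\},\\
\mathcal U_1&=\{p>T(z_0)+\eta\},\qquad\quad\ \ \mathcal U_2=\{|(z-a)\xi|>\eta\},\\
\mathcal U_3&=\{z+2\xi^2<z_0+\eta\},\qquad\mathcal U_4=\{|u|>\rho-1\}.
\end{align*}
We know that $\mathcal U_4$ is fast. The sets $\mathcal U_1$, $\mathcal U_2$ and $\mathcal U_3$ are handled by \eqref{eq:derivs}, as follows.
\begin{itemize}
\item On $\mathcal U_1$ take $U=(z_0I-S)^{-1}w$. Then $(U\cdot\nabla V-\dv U)/N=p-T(z_0)+o(1)$, so $\mathcal U_1$ is fast.
\item On $\mathcal U_2$ take $U=(z-a)\xi v$. Then $U\cdot\nabla V/N=(z-a)^2\xi^2+o(1)$ and $\dv U=O(1)$, so $\mathcal U_2$ is fast.
\item On $\mathcal U_3$ take $U=(\partial_vV)v$. The weight in \eqref{eq:hardy} is then $-\partial_v^2V=N(a-z-2\xi^2+o(1))$, so $\mathcal U_3$ has rate $\nu-\eta$.
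\end{itemize}

Now let $u\in\mathcal U_0$. If $\xi^2\le\eta$, then $z>z_0-2\eta$, and so
\[
p=z-t-\xi^2+(z-z_0)Q(w)\ge T(z_0)+\Theta-O(\eta).
\]
For small $\eta$ this contradicts the definition of $\mathcal U_0$. Hence $\xi^2>\eta$, and therefore $|z-a|<2\sqrt\eta$. It follows that $p=a-t-\xi^2+\nu Q(w)+O(\sqrt\eta)$. The bound on $p$ and \eqref{eq:margin} now give, for small $\eta$,
\[
\xi^2-\nu Q(w)\ge\nu+\Theta-O(\sqrt\eta)\ge\nu .
\]
So $\mathcal U_0$ is the union of two separated halves $\mathcal T$ and $-\mathcal T$, and $\mathcal T$ lies in the convex set $\{\xi\ge(\nu+\nu Q(w))^{1/2}\}$.

Let $\bar u=\bar\xi v+\bar w$ be the midpoint of two points of $\mathcal T$. It lies in the same convex set. Take any vector $\Delta=\alpha v+\Delta_\perp$ with $\Delta_\perp\perp v$. Since $\alpha\bar\xi=\bar u^T\Delta-\bar w^T\Delta_\perp$, the Cauchy--Schwarz inequality yields
\[
\alpha^2\bar\xi^2\le\{\tfrac12+Q(\bar w)\}\,\{2(\bar u^T\Delta)^2+\Delta_\perp^T(z_0I-S)\Delta_\perp\}.
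\]
So the second factor on the right is at least $\nu\alpha^2$. As $z_0-a_1\to-\nu$, we conclude that $z_0I-S+2\bar u\bar u^T\succeq-o(1)I$. On $\mathcal T$ we also have $z-z_0\ge\nu-2\sqrt\eta$. Thus $\mathcal T$ and $-\mathcal T$ satisfy \eqref{eq:core} with $\nu-2\sqrt\eta$ in place of $\nu$.

The five sets are defined by even functions whose Lipschitz constants on the ball are bounded. Every point satisfies the inequalities defining one of the sets with slack at least $\eta/2$. So there are functions $\chi_0,\dots,\chi_4$ as in Case I, with Lipschitz constants bounded independently of $n$. Given an even test function $\phi$, subtract a constant so that $E[\chi_0\phi]=0$. By symmetry, $\chi_0\phi$ then has mean zero on each of $\mathcal T$ and $-\mathcal T$. Now \eqref{eq:ims} gives $\mu_1^*/N\ge\nu-2\sqrt\eta-o(1)$. Letting $\eta\downarrow0$, and then $\nu\uparrow b$, completes the proof of \eqref{eq:goal} and of Theorem~\ref{thm:mix}.\qed

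\appendix

\section{Proof of Lemma~\ref{lem:transfer}}\label{app:transfer}

Let $\Pi$ be the orthogonal projection of $L^2(f_X)$ onto the invariant functions. The invariance of $f$ gives $RP_Y=P_Y\Pi$ and $P_XR=\Pi P_X$. Hence $K^*=K\Pi=\Pi K$, which is the first assertion. We prove the unstarred inequalities. The same argument, restricted to invariant functions, proves the starred ones.

By \eqref{eq:BL} applied to $f_{X|Y}$,
\[
\langle\phi,(I-K)\phi\rangle=E\Var\{\phi(X)\mid Y\}\le E|\nabla\phi|^2/\ell .
\]
The Courant--Fischer formula gives the upper bound.

For the lower bound we may assume that $\lambda_j>0$. Let $\phi$ be in the span of the eigenfunctions for $\lambda_0,\dots,\lambda_j$, and put $h=P_YK^{-1}\phi$, where the inverse is taken on that span. Then $P_Xh=\phi$, and $Eh^2=\langle\phi,K^{-1}\phi\rangle\le E\phi^2/\lambda_j$. Differentiating the finite sum that defines $P_Xh$ gives
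\[
\nabla\phi(x)=\operatorname{Cov}\{h(Y),\nabla_x\log f(x,Y)\mid X=x\}.
\]
By \eqref{eq:info}, $|\nabla\phi(x)|^2\le L\Var\{h(Y)\mid X=x\}$. Therefore
\[
E|\nabla\phi|^2\le L(Eh^2-E\phi^2)\le L(1/\lambda_j-1)E\phi^2 .
\]
So $\mu_j\le L(1/\lambda_j-1)$, which is the lower bound.\qed

\section{Proof of Lemma~\ref{lem:unif}}\label{app:unif}

We may assume that $\rho\ge1$. For $|u|\le\rho$ and $|v|=1$, the number $v^TH(u)v$ is the sample mean of $\Phi(Z_i^Tu,Z_i^Tv)$, where $\Phi(p,q)=s^{-2}\tanh^2(sp)\,q^2$. Fix $M\ge1$, and put
\[
\Phi_M(p,q)=\min\{s^{-2}\tanh^2(sp),M^2\}\,\min\{q^2,M^2\}.
\]
The two factors vanish at zero, are bounded by $M^2$ and are $2M$-Lipschitz. Write their product as a difference of squares, and apply symmetrization and the contraction principle [Ledoux and Talagrand (1991), Chapter 4]. This shows that the expected supremum, over $u$ and $v$, of the deviation of the sample mean of $\Phi_M$ from its expectation is at most $C(M,\rho)\sqrt{(d+s^2)/n}$. That bound tends to zero.

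To control $\Phi-\Phi_M$, let $h_0(r)=r^2$ for $0\le r\le1/s$, and $h_0(r)=2r/s-1/s^2$ for $r>1/s$. Put $h(p)=h_0\{(|p|-M/2)_+\}$. The function $h$ is nonnegative, convex and $(2/s)$-Lipschitz. It satisfies $h(p)\le p^21_{|p|>M/2}$, and $16h(p)^2\ge p^2\min\{p^2,s^{-2}\}$ when $|p|>M$. Since $\Phi=\Phi_M$ when $|p|$ and $|q|$ are at most $M$,
\[
0\le\Phi(p,q)-\Phi_M(p,q)\le16\{h(p)^2+h(q)^2\}.
\]
Let $\epsilon(M)^2$ be the supremum of $Eh(Z_1^Tu)^2$ over $|u|\le2\rho$. Then $\epsilon(M)\to0$ as $M\to\infty$, uniformly along the sequence of problems.

The function $J(u)=\{n^{-1}\sum_ih(Z_i^Tu)^2\}^{1/2}$ is convex. The ball of radius $\rho$ lies in the convex hull of at most $5^d$ points of norm $2\rho$. At each of these points, $J$ has mean at most $\epsilon(M)$, and is a $4\rho/(s\sqrt n)$-Lipschitz function of the Gaussian data. By Gaussian concentration,
\[
E\sup_{|u|\le\rho}J(u)\le\epsilon(M)+4\rho\sqrt{2d\log5/(ns^2)}=\epsilon(M)+o(1).
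\]
Let $n\to\infty$, and then $M\to\infty$.\qed

\section{A matrix result}\label{app:rmt}

Here we prove Lemma~\ref{lem:rmt}. Write $\hat\Sigma=\bar Z\bar Z^T+W$, where $\bar Z\sim\mathrm N(\theta,I/n)$ and $nW$ is an independent standard Wishart matrix with $n-1$ degrees of freedom. When $d/n\to0$, the bounds of Davidson and Szarek (2001) on Gaussian singular values give
\[
\|W-I\|\le2\sqrt{d/n}+O_P(d/n+n^{-1/2}).
\]
In particular, $\|\hat\Sigma-E\hat\Sigma\|\to0$ if $s$ is bounded.

Under the hypotheses of the lemma, $S_0=(W-I)/s^2$ has norm at most $2\sqrt\kappa+o_P(1)$. Since $d/(ns^2)\to0$, we have $|\bar Z|/s\to1$. So $S=S_0+(1+o_P(1))\,qq^T$, where $q$ is a unit vector independent of $S_0$. If $\kappa=0$, all the claims follow at once.

If $\kappa>0$, then $d\to\infty$ and $d/n\to0$. By Bai and Yin (1988), the empirical spectral distribution of $S_0$ converges to the semicircle law on $[-2\sqrt\kappa,2\sqrt\kappa]$. Hence $d^{-1}\tr(zI-S_0)^{-1}\to T(z)/\kappa$ for $z>2\sqrt\kappa$. The eigenvalues of $S$ and $S_0$ interlace, and this gives all the claims except the one about $a_1$.

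The law of $S_0$ is orthogonally invariant, so $q^T(zI-S_0)^{-1}q\to T(z)/\kappa$ as well. For $z>\|S_0\|$, we have $a_1>z$ if and only if $(|\bar Z|/s)^2\,q^T(zI-S_0)^{-1}q>1$. The function $T(z)/\kappa$ decreases strictly from the value $\kappa^{-1/2}$ at $z=2\sqrt\kappa$. If $\kappa<1$, it crosses one at $z=1+\kappa$. If $\kappa>1$, it stays below one.\qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Ascolani, F. and Zanella, G. (2026). Mixing times of data-augmentation Gibbs samplers for high-dimensional probit regression. \emph{J. Mach. Learn. Res.} \textbf{27}.
\item Bai, Z. D. and Yin, Y. Q. (1988). Convergence to the semicircle law. \emph{Ann. Probab.} \textbf{16} 863--875.
\item Baik, J., Ben Arous, G. and P\'ech\'e, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} \textbf{33} 1643--1697.
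\item Banks, J., Moore, C., Vershynin, R., Verzelen, N. and Xu, J. (2018). Information-theoretic bounds and phase transitions in clustering, sparse PCA, and submatrix localization. \emph{IEEE Trans. Inform. Theory} \textbf{64} 4872--4894.
\item Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} \textbf{22} 366--389.
\item Celeux, G., Hurn, M. and Robert, C. P. (2000). Computational and inferential difficulties with mixture posterior distributions. \emph{J. Amer. Statist. Assoc.} \textbf{95} 957--970.
\item Chen, Y., Chewi, S., Salim, A. and Wibisono, A. (2022). Improved analysis for a proximal algorithm for sampling. In \emph{Proc. COLT}.
\item Cordero-Erausquin, D., Fradelizi, M. and Maurey, B. (2004). The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J. Funct. Anal.} \textbf{214} 410--427.
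\item Daskalakis, C., Tzamos, C. and Zampetakis, M. (2017). Ten steps of EM suffice for mixtures of two Gaussians. In \emph{Proc. COLT}.
\item Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces} \textbf{1} 317--366.
\item Diebolt, J. and Robert, C. P. (1994). Estimation of finite mixture distributions through Bayesian sampling. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{56} 363--375.
\item Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} \textbf{23} 532--569.
\item Fr\"uhwirth-Schnatter, S. (2001). Markov chain Monte Carlo estimation of classical and dynamic switching and mixture models. \emph{J. Amer. Statist. Assoc.} \textbf{96} 194--209.
\item Ge, R., Huang, F., Jin, C. and Yuan, Y. (2015). Escaping from saddle points: Online stochastic gradient for tensor decomposition. In \emph{Proc. COLT}.
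\item Geweke, J. (2007). Interpretation and inference in mixture models: Simple MCMC works. \emph{Comput. Statist. Data Anal.} \textbf{51} 3529--3550.
\item Gheissari, R., Grant, C. and Yu, T. (2026). Mixing times of Langevin dynamics for spiked matrix models. Preprint.
\item Hobert, J. P. and Marchev, D. (2008). A theoretical comparison of the data augmentation, marginal augmentation and PX-DA algorithms. \emph{Ann. Statist.} \textbf{36} 532--554.
\item Hobert, J. P., Roy, V. and Robert, C. P. (2011). Improving the convergence properties of the data augmentation algorithm with an application to Bayesian mixture modeling. \emph{Statist. Sci.} \textbf{26} 332--351.
\item Jin, C., Zhang, Y., Balakrishnan, S., Wainwright, M. J. and Jordan, M. I. (2016). Local maxima in the likelihood of Gaussian mixture models: Structural results and algorithmic consequences. In \emph{Proc. NeurIPS}.
\item Khare, K. and Hobert, J. P. (2011). A spectral analytic comparison of trace-class data augmentation algorithms and their sandwich variants. \emph{Ann. Statist.} \textbf{39} 2585--2606.
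\item Koehler, F., Lee, H. and Risteski, A. (2022). Sampling approximately low-rank Ising models: MCMC meets variational methods. In \emph{Proc. COLT}.
\item Ledoux, M. (2001). \emph{The Concentration of Measure Phenomenon}. Amer. Math. Soc.
\item Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
\item Levin, D. A., Luczak, M. J. and Peres, Y. (2010). Glauber dynamics for the mean-field Ising model: Cut-off, critical power law, and metastability. \emph{Probab. Theory Related Fields} \textbf{146} 223--265.
\item Li, M. and Erdogdu, M. A. (2023). Riemannian Langevin algorithm for solving semidefinite programs. \emph{Bernoulli} \textbf{29} 3093--3113.
\item Liu, J. S. and Wu, Y. N. (1999). Parameter expansion for data augmentation. \emph{J. Amer. Statist. Assoc.} \textbf{94} 1264--1274.
\item Meng, X.-L. and van Dyk, D. A. (1999). Seeking efficient data augmentation schemes via conditional and marginal augmentation. \emph{Biometrika} \textbf{86} 301--320.
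\item Menz, G. and Schlichting, A. (2014). Poincar\'e and logarithmic Sobolev inequalities by decomposition of the energy landscape. \emph{Ann. Probab.} \textbf{42} 1809--1884.
\item Mou, W., Ho, N., Wainwright, M. J., Bartlett, P. L. and Jordan, M. I. (2019). Sampling for Bayesian mixture models: MCMC with polynomial-time mixing. arXiv:1912.05153.
\item Simon, B. (1983). Semiclassical analysis of low lying eigenvalues I. \emph{Ann. Inst. H. Poincar\'e Sect. A} \textbf{38} 295--308.
\item Tanner, M. A. and Wong, W. H. (1987). The calculation of posterior distributions by data augmentation. \emph{J. Amer. Statist. Assoc.} \textbf{82} 528--550.
\item Tosh, C. and Dasgupta, S. (2014). Lower bounds for the Gibbs sampler over mixtures of Gaussians. In \emph{Proc. ICML}.
\item Wu, Y. and Zhou, H. H. (2021). Randomly initialized EM algorithm for two-component Gaussian mixture achieves near optimality in $O(\sqrt n)$ iterations. \emph{Math. Stat. Learn.} \textbf{4} 143--220.
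\item Xu, J., Hsu, D. and Maleki, A. (2016). Global analysis of expectation maximization for mixtures of two Gaussians. In \emph{Proc. NeurIPS}.
\end{list}

\end{document}
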